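\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\renewcommand{\paragraph}[1]{\par\vspace{2mm}\noindent\textbf{#1}\ }
\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\PRO}{\mathsf{PRO}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\Dir}{\operatorname{Dirac}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
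\allowdisplaybreaks

\title{Optimal Online Learning in Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online learning on platforms where a transaction needs the consent of $n$ traders, such as a customer, a restaurant and a courier.
In each of $T$ rounds the platform posts one price per trader, and trade occurs if everyone accepts.
The goal is to match the gains-from-trade of the best fixed budget-balanced prices.
For $n=2$, the optimal regret is known to be $\widetilde\Theta(T^{3/4})$ under global budget balance, and $\widetilde\Theta(T^{5/7})$ with subsidies or with enough interest on the platform's earnings.

We determine the optimal regret for adversarial valuations, up to polylogarithmic factors, for every fixed $n\ge3$, every interest rate $T^{-\theta}$, and both standard kinds of accept/reject feedback.
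Without a budget constraint it is $\widetilde\Theta(T^{(3n-4)/(4n-5)})$.
Thus three traders are no harder than two, and the exponent never reaches $3/4$.
Under global budget balance it is $\widetilde\Theta(T^{3/4})$ for all $n$ if the platform sees each trader's answer.
If it sees only whether trade occurs, the regret is $\widetilde\Theta(T^{\max\{3/4,\,(n-2)/(n-1)\}})$, so the budget constraint creates a curse of dimensionality.
In the first feedback model, strong interest is as good as unlimited subsidies for every $n$.
In the second this holds only for $n\le4$, and for $n\ge5$ no interest rate lowers the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Multilateral trade} is exchange among several privately informed traders who must all agree before any of them can gain.
An intermediary quotes a price to each buyer and a payment to each seller, and one refusal cancels the deal.
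The case of one buyer and one seller is the bilateral trade of Myerson and Satterthwaite~\cite{MS83}.
Many transactions involve more parties.

\begin{example}
A food delivery needs a customer, a restaurant and a courier. Each may decline the terms that the platform offers.
\end{example}

\begin{example}
A shared ride needs a driver and several passengers. A land assembly needs a developer and the owner of every parcel.
\end{example}

Learning to price bilateral trade is now well understood.
Against adversarial valuations, a platform that may never lose money on a trade has linear regret~\cite{CCCFL24}.
Bernasconi et al.~\cite{BCCF24} attain regret $\tO(T^{3/4})$ under \emph{global budget balance}, which constrains only the final account, and this rate is optimal~\cite{CJLZ26,LCM26}.
Outside subsidies lower it to $\tO(T^{5/7})$~\cite{LCM26}.
Ma, Song and Tong~\cite{MST26} recently showed that interest on the platform's own earnings achieves the same improvement, and found the optimal regret at each interest rate.

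These results use the fact that the balanced prices of two traders form a line.
With $n$ traders they form a set of dimension $n-1$.
A grid of mesh $\eps$ then has about $\eps^{-(n-1)}$ points, and estimating them one at a time leads to the exponent $\frac{n+1}{n+2}$.
To our knowledge, no tight bound for gains-from-trade was known in this model for any $n\ge3$. We therefore ask:
\begin{quote}\itshape
How well can a platform with no initial funds learn to price a trade among $n$ parties?
Does the difficulty grow with $n$, and can interest still stand in for outside money?
\end{quote}

\subsection{Our Contribution and Techniques}

We answer both questions for adversarial valuations.
The platform observes either whether trade occurs (\emph{one-bit feedback}) or which traders accept (\emph{$n$-bit feedback}).
As in~\cite{MST26}, its account earns interest at the rate $r=T^{-\theta}$ per round, and $\theta=\infty$ stands for no interest. Let
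\[
 \kappa_n=\frac{3n-4}{4n-5},\qquad \chi_n=\frac{n-2}{n-1}.
\]

\begin{theorem}[Optimal regret]\label{thm:main}
Fix $n\ge3$ traders, including at least one buyer and one seller, and fix $\theta\in[0,\infty]$.
The optimal regret for adversarial valuations is $\widetilde\Theta(T^\alpha)$, where
\[
 \alpha=\begin{cases}
 \kappa_n & \text{with no budget constraint and either feedback},\\[1mm]
 \max\{\kappa_n,\ \frac34\min\{\theta,1\}\} & \text{under global budget balance with $n$-bit feedback},\\[1mm]
 \max\{\kappa_n,\ \frac34\min\{\theta,1\},\ \chi_n\} & \text{under global budget balance with one-bit feedback}.
 \end{cases}
\]
The same holds for correlated i.i.d.\ valuations whenever $\theta=\infty$ or $\alpha\in\{\kappa_n,\chi_n\}$, where the value $\chi_n$ refers to the last case.
\end{theorem}

The upper bounds are Theorems~\ref{thm:subsidy} and~\ref{thm:gbb}, and the lower bounds are Theorems~\ref{thm:lb-free}--\ref{thm:lb-cold}.
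Table~\ref{tab:exp} lists the main cases.
The i.i.d.\ cases not covered by Theorem~\ref{thm:main} remain open, and we make no attempt to optimize the dependence of constants and logarithms on $n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccccc}
\toprule
Budget & Feedback & $n=2$ (known) & $n=3$ & $n=4$ & $n=5$ & $n\ge6$\\
\midrule
unconstrained & either & $5/7$ & $5/7$ & $8/11$ & $11/15$ & $\kappa_n$\\
global, no interest & $n$-bit & $3/4$ & $3/4$ & $3/4$ & $3/4$ & $3/4$\\
global, no interest & one-bit & $3/4$ & $3/4$ & $3/4$ & $3/4$ & $\chi_n$\\
global, $\theta\le\frac{20}{21}$ & $n$-bit & $5/7$ & $5/7$ & $8/11$ & $11/15$ & $\kappa_n$\\
global, $\theta\le\frac{20}{21}$ & one-bit & $5/7$ & $5/7$ & $8/11$ & $3/4$ & $\chi_n$\\
\bottomrule
\end{tabular}
\caption{Exponents of the optimal regret. Every entry holds for both adversarial and correlated i.i.d.\ valuations.}
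\label{tab:exp}
\end{table}

\paragraph{Certifying instead of estimating.}
Our algorithms never estimate the value of every price vector.
Given a distribution of valuations, we only construct a \emph{certificate}: a small collection of observable functions that bound every competitor from above.
A minimax argument converts certificates for all distributions into an algorithm for adversarial valuations (Lemma~\ref{lem:learn}).
That step is a form of exploration by optimization~\cite{LS20,LG21,FRSS22,XZ23}; the work lies in the certificates.
The simplest one adapts the heavy boxes of Castiglioni, Lunghi and Marchesi~\cite{CLM26a}, and already gives $\tO(T^{3/4})$ for all $n$ with a small deficit (Section~\ref{sec:warm}).

\paragraph{Why three traders are as easy as two.}
A subsidy is harmful only where many loss-making trades lie close to the balanced prices.
Lunghi, Castiglioni and Marchesi~\cite{LCM26} refine their grid at exactly those places.
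With $n$ traders, this idea alone leaves about $\eps^{-(n-1)/n}$ candidates at accuracy $\eps$, which is too many.
Our main technical observation is that the \emph{absence} of loss-making trades is informative too.
If a price is nearly optimal and subsidizing it is harmless, then the valuations that narrowly reject it carry little surplus, or else the subsidy would beat the optimum.
This lets many candidates share their tests, and saves a full dimension (Section~\ref{sec:subsidy}).

\paragraph{Earning the first profit.}
A platform with an empty account cannot risk a subsidy.
Under one-bit feedback, it must therefore find its first trade by blind search in dimension $n-1$.
This costs $T^{\chi_n}$, and interest cannot reduce the cost because it accrues only afterwards.
We show that this is the only additional cost of the dimension (Section~\ref{sec:gbb}).
With $n$-bit feedback the platform avoids it, by overcharging one trader while it questions the others.

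\paragraph{Hardness of learning.}
Our lower bounds are self-contained (Section~\ref{sec:lower}).
For $\kappa_n$ we hide the best price in an antichain of dimension $n-2$, with a perturbation that leaves all proper marginals unchanged.
For the term $\frac34\min\{\theta,1\}$ we adapt the bilateral instances of~\cite{CJLZ26,MST26}.
A direct reduction would not suffice, since an additional trader lets the platform collect answers without trading.

As an extension, Section~\ref{sec:general} gives regret $\tO(T^{3/4})$ in every market with a fixed number of traders, including double auctions, against posted prices of precision about $1/T$.

\subsection{Related Work}

\paragraph{Repeated bilateral trade.}
Cesa-Bianchi et al.~\cite{CCCFL24} introduced the regret formulation, and~\cite{AFF22,CCCFL23} study approximate regret and smoothed adversaries.
The closest results to ours are the bilateral rates of~\cite{BCCF24,CJLZ26,LCM26,MST26}.
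We reuse the earn-then-spend design of~\cite{BCCF24}, and the model of interest and the three-phase schedule of~\cite{MST26}.

\paragraph{Markets with more traders.}
Castiglioni, Lunghi and Marchesi~\cite{CLM26a} consider our trading rule with i.i.d.\ valuations.
They obtain regret $\tO(T^{3/4})$ when the reward of a trade is a known Lipschitz function of the prices, as it is for profit.
Profit is studied further in~\cite{BCLM26} for multilateral trade, and in~\cite{BDFL26,CLM26b} for bilateral trade.
Gains-from-trade differ in that the reward is never observed and the budget constrains exploration.
Markets with competing traders are treated in~\cite{BFN24} from samples, in~\cite{LCM25} with bids, and in~\cite{FMPW26} with fixed valuations.

\paragraph{Partial monitoring.}
Lemma~\ref{lem:learn} rests on the information ratio of Russo and Van Roy~\cite{RV14} and on its dual forms for adversarial problems~\cite{LS20,LG21,FRSS22,XZ23}.
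We include a proof because we need stopping times and a bound on the probability of exploring.

\section{Preliminaries}

There are $n\ge3$ traders, of whom $m\in\{1,\dots,n-1\}$ are sellers.
We represent a seller's valuation by one minus her cost, and her price by one minus the payment offered to her.
Valuations $v$ and prices $y$ are then vectors in $[0,1]^n$, and trader $i$ accepts if and only if $v_i\ge y_i$.

\paragraph{Notation.}
Vector inequalities are coordinatewise, $\one$ is the all-ones vector, and $\I_S$ is the indicator of a set $S$.
Hidden constants may depend on $n$, as may the powers of $\log T$ hidden in $\tO$ and $\widetilde\Theta$.
We assume that horizons exceed a constant depending on $n$; on shorter ones, posting $\one$ has regret $O(1)$.

\paragraph{Learning protocol.}
In round $t$ the platform posts $y_t$ to traders with valuations $v_t$. With $\sigma(v)=\sum_iv_i-m$, the gains-from-trade and the profit are
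\[
 \GFT(y,v)=\sigma(v)\,\I\{v\ge y\},\qquad \PRO(y,v)=\sigma(y)\,\I\{v\ge y\}.
\]
The platform then observes $\Phi(y_t,v_t)$.
Here $\Phi(y,v)=\I\{v\ge y\}$ for one-bit feedback, and $\Phi(y,v)=(\I\{v_i\ge y_i\})_{i\le n}$ for $n$-bit feedback.
A price vector, or simply a \emph{price}, is \emph{balanced} if $\sigma(y)=0$, \emph{safe} if $\sigma(y)\ge0$, and \emph{subsidized} otherwise.

\paragraph{Budget balance with interest.}
An algorithm is \emph{feasible} if, on every instance,
\[
 \textstyle\sum_{t=1}^T(1+r)^{T-t}\,\PRO(y_t,v_t)\ge0\quad\text{almost surely}.
\]
The case $r=0$ is ordinary global budget balance.

\paragraph{Benchmark and regret.}
Adversarial valuations are an arbitrary sequence fixed before the first round. The regret is
\[
 \textstyle\REG=\max_{x\text{ balanced}}\sum_t\GFT(x,v_t)-\E\sum_t\GFT(y_t,v_t).
\]
For random valuations, the expectation of the first sum is taken inside the maximum.
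Hence adversarial upper bounds apply to i.i.d.\ valuations, and lower bounds for random valuations apply to adversarial ones.
Lowering a safe price until it is balanced only adds trades of nonnegative surplus, so the benchmark is also the best safe price.

\paragraph{Discretization.}
Let $\eta$ be the largest power of two with $\eta\le1/T$, and let $\cV=\{0,\eta,\dots,1\}^n$.
A \emph{scale} is a power of two in $[\eta,2]$; there are $L=O(\log T)$ scales.
For a scale $\delta$, let $x^\delta$ be $x$ with each coordinate rounded down to a multiple of $\delta$.
Put $\cX=\{x\in\cV:-n\eta<\sigma(x)\le0\}$. Then
\begin{equation}\label{eq:round}
 -n\delta<\sigma(x^\delta)\le0\qquad\text{for all $x\in\cX$ and all scales $\delta$.}
\end{equation}
Our algorithms post prices in $\cV$.
Replacing $v_t$ by $v_t^\eta$ leaves their feedback and profit unchanged, and does not increase their gains-from-trade.
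A balanced $x$ has $x^\eta\in\cX$ and $\GFT(x,v)\le\GFT(x^\eta,v^\eta)+n\eta$.
At a total cost of $n$, the upper bounds may therefore assume that $v_t\in\cV$ and that the benchmark price lies in $\cX$.

A \emph{box} is a product of intervals $[a_i,b_i)\subseteq[0,2)$ whose endpoints are multiples of $\eta$, and $a(B)$ is the lower corner of a box $B$.
A box is \emph{dyadic} if each side has the form $[k\delta,(k+1)\delta)$ for an integer $k$ and a scale $\delta$, which may differ between sides.
The valuations that accept $y$ form the box $O_y=\prod_i[y_i,2)$.

\section{Warm-Up: Learning from Certificates}\label{sec:warm}

We first show that a small deficit makes the exponent independent of $n$.

\begin{theorem}[Small deficit]\label{thm:warm}
With one-bit feedback, there is an algorithm with regret $\tO(T^{3/4})$ whose subsidies total at most $3nT^{3/4}$ on every run.
\end{theorem}

\paragraph{Estimators.}
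An \emph{estimator} of $\varphi\colon\cV\to\mathbb R$ is a function $\psi$ such that $\sum_y\psi(y,\Phi(y,v))=\varphi(v)$ for all $v\in\cV$.
Write $|\psi|(y)=\max_z|\psi(y,z)|$.
The estimator \emph{uses} $y$ if $|\psi|(y)>0$, and its \emph{weight} is $\|\psi\|=\sum_y|\psi|(y)$.
For a box $B$ with sides $[a_i,b_i)$, one-bit feedback gives estimators of
\begin{equation}\label{eq:weights}
 \textstyle\I_B\ \text{ with weight at most }2^n,\qquad
 \sigma\I_B\ \text{ with weight at most }2^n\bigl(|\sigma(a)|+\sum_i(b_i-a_i)\bigr),
\end{equation}
that use only prices $y\ge a$.
The first is inclusion--exclusion over the corners of $B$, where corners outside $\cV$ contribute zero and are dropped.
The second follows from the first, because $(v_i-a_i)\I_B(v)=\eta\sum_{u}\I_{B\cap\{v_i\ge u\}}(v)$, with $u$ ranging over the multiples of $\eta$ in $(a_i,b_i)$.

\paragraph{Certificates.}
Fix a finite set $\cY$ of actions, a subset $\cE\subseteq\cY$, a reward $R(y,v)\ge-R_0$ with $R_0\ge0$, and a finite family $\cF$ of \emph{targets} $f\colon\cV\to\mathbb R$.
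A \emph{$(\Delta,J,W)$-certificate} for a distribution $\mu$ on $\cV$ consists of an action $\hat y\in\cE$ and a finite \emph{dictionary} $\cD$ of functions, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each $\varphi\in\cD$ has an estimator $\psi_\varphi$ that uses only actions in $\cY$, and $\sum_\varphi\|\psi_\varphi\|^2\le W$;
\item each target $f$ has a majorant $U_f\ge f$ on $\cV$, which is a sum of at most $J$ terms $\pm\varphi$ with $\varphi\in\cD$, and which satisfies $\E_\mu U_f\le\E_\mu R(\hat y,\cdot)+\Delta$.
\end{enumerate}

Algorithm~\ref{alg:learn} maintains a distribution $q_t$ over the targets.
It chooses the distribution $P$ of its next action together with its update rule, by minimizing the worst case of
\[
 \Psi_t(P,w;f,v)=(1-\rho)f(v)-\sum_yP(y)\Bigl[R(y,v)+\gamma\log\frac{w(y,\Phi(y,v),f)}{P(y)\,q_t(f)}\Bigr].
\]
Terms with $P(y)=0$ are zero. In all our applications, this is a convex program whose size is polynomial in $T$ for fixed $n$.

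\begin{algorithm}[ht]
\caption{\textsc{Certified Learning}}\label{alg:learn}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $T$, $\rho\in(0,1]$, $\gamma>0$.
\State $q_1\gets$ the uniform distribution on $\cF$
\For{$t=1,\dots,T$}
\State choose a distribution $P$ on $\cY$ and numbers $w(y,z,f)$ minimizing $\max_{f,v}\Psi_t(P,w;f,v)$
\Statex \qquad\quad s.t.\ $P(\cE)\ge1-\rho$,\quad $w(y,z,f)\ge\frac12P(y)q_t(f)$,\quad $\sum_fw(y,z,f)=P(y)$
\State play $y_t\sim P$ and observe $z_t$
\State $q_{t+1}(f)\gets w(y_t,z_t,f)/P(y_t)$ for all $f\in\cF$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:learn}
Suppose that every $\mu$ has a $(\Delta,J,W)$-certificate, where $\Delta\ge0$.
For a suitable $\gamma$, Algorithm~\ref{alg:learn} satisfies, for every sequence in $\cV$, every target $f$ and every stopping time $\tau\le T$,
\[
 \textstyle\E\sum_{t\le\tau}\bigl[(1-\rho)f(v_t)-R(y_t,v_t)\bigr]\le(\Delta+\rho R_0)T+2J\sqrt{WT\log(2|\cF|)/\rho}.
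\]
\end{lemma}

\begin{proof}
Let $A=2J^2W/\rho$. We claim that the value of each program is at most $\Delta+\rho R_0+A/(2\gamma)$.
The feasible set is convex and compact.
The function $\Psi_t$ is convex in $(P,w)$, as $a\log(a/b)$ is jointly convex.
It is continuous, as the argument of each logarithm lies in $[\frac12,1/q_t(f)]$.
By the minimax theorem, it suffices to fix a distribution $\nu$ of the pair $(f,v)$ and find a feasible $(P,w)$ for which $\E_\nu\Psi_t$ obeys the bound.

Let $\mu$ be the law of $v$, and let $\mu_f$ be its law given $f$. Take a certificate for $\mu$.
The measure $\pi(y)=\frac1W\sum_\varphi\|\psi_\varphi\|\,|\psi_\varphi|(y)$ has mass at most one, so there is a distribution $P\ge(1-\rho)\Dir_{\hat y}+\rho\pi$.
It satisfies
\begin{equation}\label{eq:l1}
 \textstyle\sum_yP(y)\,\E_\mu R(y,\cdot)\ge(1-\rho)\E_\mu R(\hat y,\cdot)-\rho R_0.
\end{equation}
Let $K_f(y)$ be the relative entropy of the law of $\Phi(y,v)$ under $\mu_f$ from its law under $\mu$.
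Then $I=\sum_{f,y}\nu(f)P(y)K_f(y)$ is the mutual information between $f$ and the feedback, given the action.
For $\varphi\in\cD$, the inequalities of Pinsker and Cauchy--Schwarz give
\[
 |\E_{\mu_f}\varphi-\E_\mu\varphi|^2\le\Bigl(\sum_y|\psi_\varphi|(y)\sqrt{2K_f(y)}\Bigr)^2
 \le2\|\psi_\varphi\|\sum_y|\psi_\varphi|(y)K_f(y)\le\frac{2W}\rho\sum_yP(y)K_f(y).
\]
Sum over the terms of $U_f$ and average over $f$. By Jensen's inequality,
\begin{equation}\label{eq:l2}
 \textstyle\E_\nu f(v)\le\sum_f\nu(f)\,\E_{\mu_f}U_f\le\E_\mu R(\hat y,\cdot)+\Delta+\sqrt{AI}.
\end{equation}
Now let $w(y,z,\cdot)/P(y)$ be the average of $q_t$ and the posterior of $f$ given $(y,z)$, or $q_t$ itself if $z$ has probability zero.
By concavity of the logarithm, the expected logarithm in $\Psi_t$ is at least $\frac12\bigl(I+\mathrm{KL}(\nu(f)\,\|\,q_t)\bigr)\ge I/2$.
With \eqref{eq:l1} and \eqref{eq:l2}, this gives
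\[
 \E_\nu\Psi_t\le\Delta+\rho R_0+\sqrt{AI}-\gamma I/2\le\Delta+\rho R_0+A/(2\gamma).
\]

Finally, apply the claim to $(f,v_t)$ and sum over $t\le\tau$; the event $t\le\tau$ is determined before round $t$.
The logarithms telescope to $\log(q_{\tau+1}(f)/q_1(f))\le\log(2|\cF|)$.
The choice $\gamma=\sqrt{AT/(2\log(2|\cF|))}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Take $\cY=\cV$, $\cE=\cX$, $R=\GFT$, $R_0=n$, and the targets $\GFT(x,\cdot)$ for $x\in\cX$.
Fix $\mu$, let $\hat y$ maximize $\E_\mu\GFT(y,\cdot)$ over $\cX$, and put $\eps=T^{-1/4}$.

Call a dyadic box $B$ \emph{heavy} if $\mu(B)\ge\eps$, and \emph{light} otherwise.
Dyadic boxes of the same shape are disjoint, so at most $L^n/\eps$ are heavy.
Starting from a light box $B$, double one side at a time until reaching $[0,2)^n$, and let $B'\supseteq B$ be the last light box on the way.
It is one of at most $2n$ halves of a heavy box.
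Let $\cD$ contain $\sigma\I_B$ for every heavy $B$, and $n\I_{B'}$ for every half $B'$ of a heavy box.
By \eqref{eq:weights}, $W=O(L^n/\eps)$.

Each $O_x$ is a disjoint union of at most $L^n$ dyadic boxes.
In the corresponding expansion $\GFT(x,\cdot)=\sum_B\sigma\I_B$, replace each light term by $n\I_{B'}$.
The result is a majorant, and its mean exceeds $\E_\mu\GFT(x,\cdot)$ by at most $2n\eps L^n$.
We thus have a $(2n\eps L^n,L^n,O(L^n/\eps))$-certificate.
Lemma~\ref{lem:learn} with $\rho=\eps$ bounds the regret by $\tO(\eps T+\sqrt T/\eps)=\tO(T^{3/4})$.

To control the subsidies, stop the algorithm just before it would post more than $2T^{3/4}$ prices outside $\cX$, and post $\one$ from then on.
Each round leaves $\cX$ with conditional probability at most $\rho$.
By Chernoff's bound, we stop with probability at most $\exp(-T^{3/4}/3)$, which adds $O(1)$ to the regret.
A price in $\cX$ costs at most $n\eta$ and any other price at most $n$, so the subsidies total at most $3nT^{3/4}$.
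\end{proof}

\section{Learning Algorithm with Unlimited Subsidies}\label{sec:subsidy}

We now let the platform exploit any subsidized price, and obtain a smaller dictionary.

\begin{theorem}[Unconstrained upper bound]\label{thm:subsidy}
With one-bit feedback and no budget constraint, there is an algorithm with regret $\tO(T^{\kappa_n})$.
\end{theorem}

\paragraph{Overview.}
At a scale $h$ there are about $h^{-(n-1)}$ nearly balanced prices, and our dictionary can afford about $h^{-(n-2)}$ functions of constant weight.
Prices with much mass close to them are few, so we can test those directly.
For any other price $x$, we cover the accepting valuations by cubes, and subtract from each cube thin slabs of valuations that reject $x$.
The surplus in a slab is not much larger than the suboptimality of $x$, since a subsidy would collect it.
Slabs that differ in only one endpoint are nested, so a few of them approximate all the others.
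This removes one dimension.

\paragraph{Cubes above the balanced prices.}
We use a Whitney decomposition~\cite{Whi34}.
For a scale $h\le1$, let $\cW_h$ consist of the maximal dyadic cubes $Q$ that have side $\ell(Q)\ge h$, meet $\cV$, and satisfy $\sigma(a(Q))>0$.
These cubes are disjoint.
Let $Q\in\cW_h$ have side $\ell$.
Then $\ell\le1$, so $\sigma(a(Q))$ is a multiple of $\ell$, and the parent of $Q$ has $\sigma\le0$ at its lower corner. Hence
\begin{equation}\label{eq:whitney}
 \ell\le\sigma(a(Q))\le n\ell,\qquad 0<\sigma<2n\ell\ \text{ on }Q.
\end{equation}
It follows that $O(\ell^{1-n})$ cubes have side $\ell$.
By \eqref{eq:weights}, $\sigma\I_S$ has weight $O(\ell)$ for each box $S\subseteq Q$.
A point $v\in\cV$ that lies in no cube has $\sigma(v^h)\le0$, and so $\sigma(v)<nh$.

For $x\in\cX$, let $\cW_h(x)=\{Q\in\cW_h:a(Q)\ge x^{\ell(Q)}\}$.
This family includes every cube of $\cW_h$ that meets $O_{x^h}$.
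By \eqref{eq:round} and \eqref{eq:whitney}, it contains at most $(2n)^n$ cubes of each side.

\begin{lemma}\label{lem:cert}
Let $h\in(\eta,1]$ be a scale with $\eps:=h^{n-1}\ge\eta$, and let $\lambda=h^{n-2}$.
Take $\cY=\cE=\cV$, $R=\GFT$, and the targets $\GFT(x,\cdot)$ for $x\in\cX$.
Then every $\mu$ has an $(O(\eps),O(L^2),O(L^4/\lambda))$-certificate.
\end{lemma}

\begin{proof}
Let $\hat y$ maximize $\E_\mu\GFT(y,\cdot)$ over $\cV$, and let $V$ be the maximum.
Write $G(y)=\E_\mu[\sigma^+\I_{O_y}]$, where $\sigma^+=\max\{\sigma,0\}$.
Call the total squared weight of a family of functions its \emph{cost}.
We build the dictionary in five parts (a)--(e), each depending only on $\mu$.

For a scale $\delta\le1$, let $\Lambda_\delta=\{x^\delta:x\in\cX\}$, a set of $O(\delta^{1-n})$ points.
For $z\in\Lambda_\delta$, let $C_\delta(z)=(z+[0,2n\delta)^n)\cap[0,2)^n$.
By \eqref{eq:round}, this box contains every $v\in O_z$ with $\sigma(v)<n\delta$, and $\sigma>-n\delta$ on $O_z$. Hence
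\begin{equation}\label{eq:u}
 u_{\delta,z}:=\GFT(z,\cdot)+n\delta\,\I_{C_\delta(z)}\ \ge\ \sigma^+\I_{O_z},
 \qquad \E_\mu u_{\delta,z}\le V+n\delta\,\mu(C_\delta(z)).
\end{equation}
(A similar majorant is used for two traders in~\cite{MST26}.)
Call $z$ \emph{crowded} at scale $\delta$ if $\mu(C_\delta(z))>\lambda$.
A valuation lies in at most $(2n)^n$ of these boxes at each scale, so each scale has $O(1/\lambda)$ crowded points.
By \eqref{eq:u},
\begin{equation}\label{eq:uncrowded}
 G(z)\le V+n\delta\lambda\qquad\text{if $z$ is not crowded at scale $\delta$.}
\end{equation}
Below, ``$x^\delta$ is crowded'' refers to scale $\delta$. Fix $x\in\cX$.

\medskip\noindent\textbf{Case 1: $x^h$ is crowded.}
Let $\delta<h$ be the largest scale at which $x^\delta$ is not crowded, or $\delta=\eta$ if there is none.
Then $x^{2\delta}$ is crowded.
By \eqref{eq:u}, the function $u_{\delta,x^\delta}$ is a majorant of $\GFT(x,\cdot)$, and its mean is at most $V+n\max\{h\lambda,\eta\}=V+n\eps$.
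We add to the dictionary:
\begin{enumerate}[label=(\alph*)]
\item $u_{\delta,z}$ for all $\delta<h$ and $z\in\Lambda_\delta$ such that $z^{2\delta}$ is crowded.
\end{enumerate}
Each has weight $O(1)$, and a crowded point has at most $2^n$ refinements $z$. The cost is $O(L/\lambda)$.

\medskip\noindent\textbf{Case 2: $x^h$ is not crowded.}
By \eqref{eq:uncrowded}, there is a power of two $s\ge\eps$ with
\begin{equation}\label{eq:slack}
 s\le V+(n+1)\eps-G(x^h)<2s.
\end{equation}
As $x$ varies, $s$ takes $O(L)$ values.

\emph{Slabs.}
Let $Q\in\cW_h(x)$ have side $\ell$, so that $Q\subseteq O_{x^\ell}$.
We pass from $x^\ell$ to $x^h$ by refining one coordinate at a time.
For a scale $\delta\in[h,\ell/2]$ and $0\le j\le n$, let $z^{\delta,j}$ agree with $x^\delta$ in the first $j$ coordinates and with $x^{2\delta}$ in the others.
For $j\ge1$, define the \emph{slab}
\[
 S(Q,\delta,j)=\bigl(Q\cap O_{z^{\delta,j-1}}\bigr)\setminus O_{z^{\delta,j}}.
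\]
The slabs of $Q$ partition $Q\setminus O_{x^h}$.
A nonempty slab is a box whose endpoints are multiples of $\delta$.
Its $j$-th side is $[x_j^{2\delta},x_j^{2\delta}+\delta)$, and each of its other sides ends where the side of $Q$ ends.
Over all $Q\in\cW_h(x)$, the number of slabs is at most some $J_0=O(L^2)$ that does not depend on $x$.

For a box $S\subseteq Q$, write $M(S)=\E_\mu[\sigma\I_S]\ge0$.
We will choose for each nonempty slab $S$ a box $S'\subseteq S$, possibly empty, with
\begin{equation}\label{eq:inner}
 M(S')\ge M(S)-s/J_0.
\end{equation}
Given these boxes, set
\[
 U=nh\,\I_{C_h(x^h)}+\sum_{Q\in\cW_h(x)}\Bigl(\sigma\I_Q-\sum_{S\text{ a slab of }Q}\sigma\I_{S'}\Bigr).
\]
This sum has $O(L^2)$ terms.
Since $\sigma>0$ on each $Q$, the bracket is at least $\sigma\I_{Q\cap O_{x^h}}$.
The first term covers the points of $O_{x^h}$ that lie in no cube.
Hence $U\ge\sigma^+\I_{O_{x^h}}\ge\GFT(x,\cdot)$.
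By \eqref{eq:inner} and \eqref{eq:slack},
\[
 \E_\mu U\le nh\lambda+G(x^h)+s\le V+(2n+1)\eps.
\]
For the positive terms of $U$, we add to the dictionary:
\begin{enumerate}[label=(\alph*),start=2,itemsep=0pt]
\item $nh\,\I_{C_h(z)}$ for all $z\in\Lambda_h$, at cost $O(h^{1-n}h^2)=O(1/\lambda)$;
\item $\sigma\I_Q$ for all $Q\in\cW_h$, at cost $\sum_{\ell\ge h}O(\ell^{1-n}\ell^2)=O(L/\lambda)$.
\end{enumerate}
It remains to choose $S'$ for a nonempty slab $S=S(Q,\delta,j)$.

\emph{Crowded slabs.}
If $x^{2\delta}$ is crowded, take $S'=S$. We add:
\begin{enumerate}[label=(\alph*),start=4]
\item $\sigma\I_S$ for every slab $S$ that arises in this way from some $x$.
\end{enumerate}
Such a slab is determined by $\delta$, the crowded point $x^{2\delta}$, its refinement $x^\delta$, the index $j$, and $Q$.
Given $x^{2\delta}$, there are $O(1)$ choices of $Q$ for each side $\ell\ge2\delta$.
The cost is $O(L/\lambda)\sum_\ell O(\ell^2)=O(L/\lambda)$.

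\emph{Uncrowded slabs.}
Suppose that $x^{2\delta}$ is not crowded.
Since $S\subseteq O_{x^{2\delta}}\setminus O_{x^h}$, inequalities \eqref{eq:uncrowded} and \eqref{eq:slack} give
\begin{equation}\label{eq:light}
 M(S)\le G(x^{2\delta})-G(x^h)\le2s+2n\delta\lambda\le3ns\,\delta/h,
\end{equation}
where we used $\lambda=\eps/h\le s/h$ and $\delta\ge h$.

As $\sigma(a(Q))>0\ge\sigma(x)$, some coordinate $i$ has $a_i(Q)>x_i$.
The $i$-th side of $S$ is then the whole side of $Q$, so $i\ne j$.
Since $n\ge3$, we can pick a third coordinate $k$.
Keep the rest of $S$ fixed, and let the lower endpoint of its $k$-th side run over the multiples of $\delta$ in the closure of the $k$-th side of $Q$.
This gives a nested family of boxes, ending with the empty one, which we call a \emph{stack}.
Given $Q$ and $\delta$, a stack is determined by $i,j,k$, by its $j$-th side, and by $n-3$ further lower endpoints.
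There are thus $O((\ell/\delta)^{n-2})$ stacks.

Let $b=\lfloor J_0M(S)/s\rfloor$, and let $S'$ be the smallest box in the stack of $S$ with $M(S')\ge bs/J_0$.
Then $S'\subseteq S$ and \eqref{eq:inner} holds.
By \eqref{eq:light}, $b\le3nJ_0\delta/h$. We add:
\begin{enumerate}[label=(\alph*),start=5]
\item for every stack, every value of $s$ and every integer $0\le b\le3nJ_0\delta/h$, the function $\sigma\I_{S'}$ of the smallest box $S'$ in the stack with $M(S')\ge bs/J_0$, if there is one.
\end{enumerate}
For fixed $s$, $\ell$ and $\delta$, the cost is of order
\[
 \underbrace{\ell^{1-n}}_{\text{cubes}}\cdot\underbrace{(\ell/\delta)^{n-2}}_{\text{stacks}}\cdot\underbrace{J_0\,\delta/h}_{\text{levels}}\cdot\underbrace{\ell^2}_{\text{weight}^2}
 =\frac{J_0\,\ell\,\delta^{3-n}}h\le\frac{J_0\,\ell}\lambda,
\]
because $\delta\ge h$ and $n\ge3$.
Summing over $s$, $\delta$ and $\ell$ gives $O(L^4/\lambda)$.
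\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsidy}]
Let $h$ be the smallest scale with $h\ge T^{-1/(4n-5)}$. It meets the conditions of Lemma~\ref{lem:cert}.
Lemma~\ref{lem:learn} with $R_0=n$ and $\rho=h^{n-1}$ bounds the regret by
\[
 \tO\Bigl(h^{n-1}T+\sqrt{T\,h^{-(2n-3)}}\Bigr)=\tO(T^{\kappa_n}).\qedhere
\]
\end{proof}

\section{Learning Algorithm under Global Budget Balance}\label{sec:gbb}

We next finance the two algorithms from the platform's own earnings.
Throughout this section, $\chi=\chi_n$ for one-bit feedback and $\chi=\frac23$ for $n$-bit feedback. Note that $\frac23<\kappa_n$.

\begin{theorem}[Upper bound with interest]\label{thm:gbb}
Algorithm~\ref{alg:interest} is feasible and has regret $\tO(T^\alpha)$, where $\alpha=\max\{\kappa_n,\ \frac34\min\{\theta,1\},\ \chi\}$.
\end{theorem}

\paragraph{Overview.}
The difficulty is to raise money while the account is empty, because every price posted must then be safe, including those used for exploration.
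The next lemma raises any amount $B$ while forgoing only $\tO(B+T^\chi)$.

\begin{lemma}\label{lem:earn}
There is an algorithm \textsc{Earn} that posts only safe prices and has the following property.
For $B>0$, let $\tau$ be the first round after which its total profit is at least $B$, or $T$ if there is none.
Then $\E\sum_{t\le\tau}\GFT(x,v_t)=\tO(B+T^\chi)$ for every balanced $x$.
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:learn} with $\cY=\cE$ the safe prices in $\cV$, $R=\PRO$, $R_0=0$ and $\rho=\frac12$.
The targets are $f_Q=\ell(Q)\I_Q$ for $Q\in\cW_h$, with $h$ chosen below.
Given $\mu$, let $\hat y$ maximize the expected profit over $\cY$.
By \eqref{eq:whitney}, $f_Q\le\PRO(a(Q),\cdot)$.
So $f_Q$ may serve as its own majorant, and by \eqref{eq:weights} it has an estimator of weight $O(\ell(Q))$ that uses only safe prices.

For $x\in\cX$ we have $\GFT(x,\cdot)\le nh+2n\sum_{Q\in\cW_h(x)}f_Q$, a sum with $O(L)$ terms.
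The profit up to round $\tau$ is at most $B+n$.
If every $\mu$ has a $(\Delta,1,W)$-certificate, Lemma~\ref{lem:learn} therefore gives
\begin{equation}\label{eq:earn}
 \textstyle\E\sum_{t\le\tau}\GFT(x,v_t)=\tO\bigl(B+hT+\Delta T+\sqrt{WT}\bigr).
\end{equation}

\medskip\noindent\textbf{Case 1: one-bit feedback.}
Let $h$ be the largest scale with $h\le T^{-1/(n-1)}$, and put all the targets in the dictionary.
Then $\Delta=0$ and $W=\sum_{\ell\ge h}O(\ell^{3-n})=O(Lh^{3-n})$.
The right side of \eqref{eq:earn} is $\tO(B+T^{\chi_n})$.

\medskip\noindent\textbf{Case 2: $n$-bit feedback.}
Let $h=\eta$ and $\eps=T^{-1/3}$, and let $\ell_0$ be the largest power of two with $\ell_0\le n^{-2}$.
The $O(1)$ targets with $\ell(Q)>\ell_0$ go into the dictionary.

For any other $Q$, let $i$ index a smallest coordinate of $a(Q)$.
By \eqref{eq:whitney} and $m\le n-1$, we have $a_i(Q)\le1-\frac1n+\ell_0$.
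For a dyadic cube $Q'\supseteq Q$ of side at most $\ell_0$, let the \emph{tube} $\Gamma_i(Q')$ be $Q'$ with its $i$-th side replaced by $[0,2)$.
We estimate the indicator of this tube by inclusion--exclusion in the other $n-1$ coordinates, posting $y_i=1$ and ignoring trader $i$'s answer.
The weight is at most $2^{n-1}$. Every price used is safe, since
\[
 \sigma(y)\ge\sigma(a(Q))-(n-1)\ell_0+1-a_i(Q)\ge\tfrac1n-n\ell_0\ge0.
\]

Call a tube \emph{heavy} if its $\mu$-mass is at least $\eps$. There are $O(L/\eps)$ heavy tubes.
If $\Gamma_i(Q)$ is heavy, put $f_Q$ in the dictionary.
By \eqref{eq:whitney}, at most $n$ cubes of $\cW_h$ with the side of $Q$ share this tube.
Otherwise, let $Q'\supseteq Q$ be the largest dyadic cube of side at most $\ell_0$ for which $\Gamma_i(Q')$ is not heavy.
Use $\I_{\Gamma_i(Q')}$ as the majorant of $f_Q$; its mean is below $\eps$.
This tube either has width $\ell_0$, or is one of the $2^{n-1}$ children of a heavy tube.
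Hence $\Delta=\eps$ and $W=O(L/\eps)$, and the right side of \eqref{eq:earn} is $\tO(B+T^{2/3})$.
\end{proof}

With Lemma~\ref{lem:earn} in hand, we follow the schedules of~\cite{BCCF24} and~\cite{MST26}.
Any phase of Algorithm~\ref{alg:interest} is cut short if the horizon ends.

\begin{algorithm}[ht]
\caption{\textsc{Earn, Wait, Spend}}\label{alg:interest}
\begin{algorithmic}[1]
\Procedure{Self-Finance}{$H$}
\State run \textsc{Earn} with horizon $H$ until its profit reaches $3nH^{3/4}$
\State run the algorithm of Theorem~\ref{thm:warm} on what remains of the $H$ rounds
\EndProcedure
\If{$\theta\ge1$}
\State run \textsc{Self-Finance}$(T)$
\Else
\State run \textsc{Earn} with horizon $T$ until its profit reaches $1$
\State run \textsc{Self-Finance}$(H)$ with $H=\min\{\lceil2\log(nT)/r\rceil,\ \text{number of rounds left}\}$
\State run the algorithm of Theorem~\ref{thm:subsidy} on the remaining rounds
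\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:gbb}]
The valuation sequence is fixed in advance, so the guarantee of each phase holds conditionally on its starting round.
Safe prices have nonnegative gains-from-trade.
By Lemma~\ref{lem:earn} and Theorem~\ref{thm:warm}, \textsc{Self-Finance}$(H)$ thus has regret $\tO(H^{\max\{3/4,\chi\}})$.
Its total profit $S_t$ over its first $t$ rounds is nonnegative for every $t$.
Its contribution to the account is then nonnegative as well, because summation by parts shows that it equals $S_H+\sum_{t<H}r(1+r)^{H-t-1}S_t$.
This proves the theorem for $\theta\ge1$.

Let $\theta<1$. The account is nonnegative after each of the first two phases.
If the third phase starts, the account holds at least $(1+r)^H\ge e^{rH/2}\ge nT$, which covers a loss of $n$ in every remaining round.
The algorithm is therefore feasible.
As $H=\tO(T^\theta)$, the three phases have total regret
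\[
 \tO\bigl(T^\chi+T^{\theta\max\{3/4,\chi\}}+T^{\kappa_n}\bigr)=\tO(T^\alpha).\qedhere
\]
\end{proof}

\section{Hardness of Learning}\label{sec:lower}

We prove one lower bound for each term in Theorem~\ref{thm:main}.
Throughout, $c=m/n$ and $\beta=1/(4n^2)$.
The price $c\one$ is balanced, and $6\beta<c<1-6\beta$.

The first two bounds hold for $n$-bit feedback, and hence also for one-bit feedback.
As in~\cite{CCCFL23,BCCF24,CJLZ26}, only costly prices reveal where the best price lies.
Let $\REG^k$ and $\E^k$ denote regret and expectation in instance $k$.
Let $T_S$ count the rounds $t\le T'$ with $y_t\in S$.

\begin{lemma}\label{lem:test}
Consider instances $0,1,\dots,N$ with $N\ge4$, each with independent valuations in rounds $1,\dots,T'$.
Let $\cG_1,\dots,\cG_N$ be disjoint sets of prices, and let $\cC$ be a further set of prices.
Suppose that, for $k\ge1$:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
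\item $\REG^0=\Omega(\E^0T_\cC)$ and $\REG^k=\Omega\bigl(\eps\,(T'-\E^kT_{\cG_k})\bigr)$;
\item in each round, the feedback of $y$ has the same law in instances $0$ and $k$ unless $y\in\cG_k\cap\cC$, in which case the relative entropy of the former from the latter is at most $C\eps^2$, for a constant $C$.
\end{enumerate}
Then some instance has regret $\Omega(\min\{\eps T',N/\eps^2\})$.
\end{lemma}

\begin{proof}
If $\E^0T_\cC\ge N/(8C\eps^2)$, instance $0$ suffices.
Otherwise, the chain rule and Pinsker's inequality give $\E^kT_{\cG_k}\le\E^0T_{\cG_k}+T'\sqrt{C\eps^2\,\E^0T_{\cG_k\cap\cC}/2}$.
By Jensen's inequality and disjointness, the average of the right side over $k$ is at most $T'/N+T'/4\le T'/2$.
So some $k$ has regret $\Omega(\eps T')$.
\end{proof}

Our perturbations are products of signed measures, one per trader.
Each trader answers separately, so the change in the law of the feedback is also a product.
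It vanishes unless, for every factor of the form $\Dir_a-\Dir_b$, the trader's price separates $a$ from $b$.

\subsection{Unlimited Subsidies}

\begin{theorem}[Unconstrained lower bound]\label{thm:lb-free}
For correlated i.i.d.\ valuations and $n$-bit feedback, every algorithm has regret $\Omega(T^{\kappa_n})$ on some instance, even with no budget constraint.
\end{theorem}

\begin{proof}
Set
\[
 K=\lceil T^{1/(4n-5)}\rceil,\quad N=K^{n-2},\quad h=\frac\beta{2nK},\quad p=\frac{2^{-n-2}}N,\quad\eps=2^{-n}hp,\quad u=c+2\beta.
\]
Index the instances other than $0$ by $k\in\{0,\dots,K-1\}^{n-2}$, and let
\[
 \textstyle z^k=c\one+2h\bigl(k_1,\dots,k_{n-2},-\sum_jk_j\bigr)\in\mathbb R^{n-1}.
\]
The prices $x^k=(z^k,c)$ are balanced.
For $S\subseteq\{1,\dots,n-1\}$, let $z^{k,S}$ be $z^k$ with the coordinates in $S$ lowered by $h$.
All these points are within $\beta$ of $c\one$ in every coordinate.
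The base distribution $\mu_0$ has the following atoms:
\begin{itemize}[itemsep=0pt]
\item \emph{signals} $(z^{k,S},c+\beta)$ and $(z^{k,S},c+2\beta)$ for all $k$ and $S$, of mass $\eps$ each;
\item \emph{traps} $(z^{k,S},c)$ for all $k$ and $S\ne\emptyset$, of mass $p$ each;
\item the \emph{background} $\{0,u\}^n$, of mass $2^{-n-2}$ per point;
\item the \emph{majority point} $(u,\dots,u,c)$, with the remaining mass.
\end{itemize}
Traps play the role of the loss-making points of~\cite{BCCF24}.
The signals and the traps each have total mass at most $\frac18$, so the majority point has mass at least $\frac12$.
Every background point except $u\one$ has negative surplus, as $2(n-1)\beta<c$. Instance $k$ is
\[
 \mu_k=\mu_0+\eps\bigotimes_{j<n}\bigl(\Dir_{z^k_j}-\Dir_{z^k_j-h}\bigr)\otimes\bigl(\Dir_{c+2\beta}-\Dir_{c+\beta}\bigr).
\]
Let $\cG_k=\{y:z_j^k-h<y_j\le z_j^k\text{ for all }j<n\}$ and $\cC=\{y:y_n>c\}$.
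The sets $\cG_k$ are disjoint.

Under $\mu_0$, the price $x^k$ trades $u\one$, the majority point, and the two signals at $z^k$.
Its value $G^\star$ does not depend on $k$.
We compare other prices with it, and call the signals and traps of one index a \emph{cluster}.

Suppose first that $y\notin\cC$.
If $y\in\cG_k$, then $y$ trades exactly two atoms of cluster $k$, namely the signals at $z^k$.
It trades no other cluster $k'$, since $z^{k'}_j\le z^k_j-2h$ for some $j$.
If $y$ lies in no $\cG_k$, then in each cluster $k$ that it trades, it trades a trap $(z^{k,\{j\}},c)$.
This trap loses $hp$, while all the signals of the cluster gain at most $2^n\eps\cdot2\beta\le hp$.
In both cases the value of $y$ under $\mu_0$ is at most $G^\star$.
Passing to $\mu_k$ adds exactly $\beta\eps\,\I\{y\in\cG_k\}$ to it.

A price $y\in\cC$ misses the majority point, which contributes at least $2\beta$ to $G^\star$.
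It gains at most $\beta/4$ from signals.
So its value is at most $G^\star-\beta$ in every instance.
This proves condition (i) of Lemma~\ref{lem:test}, with $T'=T$.

The perturbation of $\mu_k$ changes the feedback only if $y\in\cG_k$ and $c+\beta<y_n\le c+2\beta$.
It then changes the probability of each of the $2^n$ outcomes by $\eps$.
Since all coordinates of such a $y$ lie in $(0,u]$, the background gives every outcome probability at least $2^{-n-2}$.
The relative entropy is at most the $\chi^2$-divergence, which is at most $4^{n+1}\eps^2$.
This is condition (ii).
Finally, $\eps=\Theta(K^{1-n})$, so both $\eps T$ and $N/\eps^2$ are $\Theta(T^{\kappa_n})$.
\end{proof}

\subsection{Global Budget Balance with Interest}

\begin{theorem}[Lower bound with interest]\label{thm:lb-budget}
With $n$-bit feedback, every feasible algorithm has regret $\Omega(T^{\frac34\min\{\theta,1\}})$ on some instance.
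For $r=0$ the instance is i.i.d.
\end{theorem}

The two chains below follow Chen et al.~\cite{CJLZ26}, and the mixture that offsets interest follows Ma, Song and Tong~\cite{MST26}.

\begin{proof}
Let $T'=\min\{T,\lfloor1/r\rfloor\}$, $K=\lceil T'^{1/4}\rceil+3$, $h=\beta/K$ and $\eps=\beta/(1000nK)$.
Write $\langle\alpha_1,\alpha_2,\alpha_n\rangle$ for $c\one$ shifted by these amounts in coordinates $1$, $2$ and $n$.
The base distribution $\mu_0$ has the following atoms:
\begin{itemize}[itemsep=0pt]
\item for $a=0,\dots,K$, the points $\langle ah,4\beta,\beta\rangle$, $\langle ah,4\beta,2\beta\rangle$ and $\langle ah,4\beta-3ah,0\rangle$, of mass $\eps$ each;
\item for $b=0,\dots,K$, the point $\langle5\beta+bh,-bh,0\rangle$, of mass $3\eps$;
\item four background points of mass $\frac1{16}$ each, obtained from $\langle2\beta,4\beta,2\beta\rangle$ by setting a subset of the coordinates $1$ and $n$ to zero;
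\item the majority point $\langle\beta,0,0\rangle$, with the remaining mass, which is at least $\frac12$.
\end{itemize}
Each index of either chain carries mass $3\eps$ and expected surplus $15\beta\eps$.
The background points with a zero coordinate have negative surplus, and all other atoms have positive surplus.
For $k=1,\dots,K$, obtain $\mu_k$ by moving mass $\eps$ from $\langle kh,4\beta,\beta\rangle$ to $\langle kh,4\beta,2\beta\rangle$, and from $\langle(k-1)h,4\beta,2\beta\rangle$ to $\langle(k-1)h,4\beta,\beta\rangle$.

Let $F\ge\frac12$ be the trade probability of $c\one$ under $\mu_0$, and let $d_t=(1+r)^{-t}$.
In instance $k$, round $t\le T'$ draws independently from
\[
 d_t\mu_k+(1-d_t)\bigl(F\Dir_{\one}+(1-F)\Dir_0\bigr),
\]
and later rounds have $v_t=0$. Note that $d_t\ge1/e$ for $t\le T'$.
Let $G_t$ be the value of $c\one$ in round $t$ of instance $0$. Put
\[
 \cG_k=\{y:c+(k-1)h<y_1\le c+kh\},\qquad\cC=\{y:y\not\le\langle\beta,0,0\rangle\},\qquad\xi=\frac{15\beta\eps}{hF}\le30K\eps,
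\]
and $\cG_0=\emptyset$. We claim that in round $t\le T'$ of instance $k$, every price $y$ satisfies
\begin{equation}\label{eq:lagr}
 \E^k\bigl[\GFT(y,v_t)+\xi d_t\PRO(y,v_t)\bigr]\le G_t+d_t\beta\eps\,\I\{y\in\cG_k\}-\tfrac14d_t\beta\,\I\{y\in\cC\}.
\end{equation}
An atom of negative surplus trades only at a subsidized price, so it contributes negatively to the left side and may be ignored.

Suppose that $y\notin\cC$.
Let $a\ge0$ be the least integer with $y_1\le c+ah$, and let $b\le K$ be the greatest integer with $y_2\le c-bh$.
Then $\sigma(y)\le(a-b)h$.
The price trades the indices from $a$ upward in the first chain, and from $b$ downward in the second.
That is $a-b$ fewer indices than $c\one$ trades.
Its gains-from-trade are thus at most $G_t-15d_t\beta\eps(a-b)+d_t\beta\eps\,\I\{y\in\cG_k\}$.
Its profit is at most $(a-b)h\bigl(F-3d_t\eps(a-b)\bigr)\le(a-b)hF$.
By the choice of $\xi$, the terms in $a-b$ cancel.

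A price $y\in\cC$ misses the majority point, which loses at least $d_t\beta/2$.
The chains give it at most $d_t\cdot6(K+1)\eps\cdot7\beta$, and the profit term is at most $30K\eps nd_t$.
These two amounts total less than $d_t\beta/4$, which proves \eqref{eq:lagr}.

Feasibility says that $\sum_td_t\PRO(y_t,v_t)\ge0$, and no round after $T'$ has positive profit or gains-from-trade.
The algorithm's expected gains-from-trade are therefore at most the sum over $t\le T'$ of the left side of \eqref{eq:lagr} at $y_t$.
The balanced price $\langle kh,-kh,0\rangle$ earns $G_t+d_t\beta\eps\,\I\{k\ge1\}$ in round $t\le T'$, and zero later.
This gives condition (i) of Lemma~\ref{lem:test}.

The perturbation of $\mu_k$ changes the feedback only if $y\in\cG_k$ and $c+\beta<y_n\le c+2\beta$, in which case $y\in\cC$.
It then changes four outcomes by $d_t\eps$ each, and the background gives each of them probability at least $d_t/16$.
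So condition (ii) holds with $C=64$.
The regret is $\Omega(\min\{\eps T',K/\eps^2\})=\Omega(T'^{3/4})$, and $T'=\Theta(T^{\min\{\theta,1\}})$.
\end{proof}

\subsection{The First Trade}

The last bound is a needle-in-a-haystack argument in the style of~\cite{CCCFL24}. It applies because the account stays empty until the needle is found.

\begin{theorem}[One-bit lower bound]\label{thm:lb-cold}
For correlated i.i.d.\ valuations, one-bit feedback and any interest rate, every feasible algorithm has regret $\Omega(T^{\chi_n})$ on some instance.
\end{theorem}

\begin{proof}
Let $Y_1,\dots,Y_T$ be the random prices that the algorithm posts if it never observes a trade.
We claim that they are almost surely safe.
Consider a distribution with an atom at every rational $v\in[0,1]^n$ with $\sigma(v)<0$, and no other mass.
Under it, safe prices never trade, every subsidized price trades with positive probability, and every trade loses money.
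So if some $Y_t$ were subsidized with positive probability, the final account would be negative with positive probability.

Now let $K=\lceil(2T)^{1/(n-1)}\rceil$ and $\delta=\beta/(2nK)$. For $k\in\{0,\dots,K-1\}^{n-1}$, let
\[
 \textstyle x^k=c\one+2\delta\bigl(k_1,\dots,k_{n-1},-\sum_jk_j\bigr),\qquad v^k=x^k+\frac\delta n\one.
\]
Instance $k$ has $v_t=v^k$ in every round, so the balanced price $x^k$ earns $\delta T$.
A safe price $y\le v^k$ lies in $v^k-[0,\delta]^n$, because $\sigma(v^k)=\delta$.
These cubes are disjoint, so $Y_1,\dots,Y_T$ meet at most $T$ of the $K^{n-1}\ge2T$ cubes.
For some $k$, the algorithm therefore never trades with probability at least $\frac12$.
It can never gain more than $\delta T$, so its regret is at least $\delta T/2=\Omega(T^{\chi_n})$.
\end{proof}

Together with Theorems~\ref{thm:subsidy} and~\ref{thm:gbb}, these three bounds prove Theorem~\ref{thm:main}.

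\section{Markets with Competing Traders}\label{sec:general}

The certificate of Section~\ref{sec:warm} does not need unanimity.
A \emph{market} is any family of sets of traders that can trade together, including the empty set.
Double auctions and matching markets are examples.
For a set $S$ of traders, let $\sigma_S(v)$ be $\sum_{i\in S}v_i$ minus the number of sellers in $S$.

A \emph{posted-price mechanism} posts $y$, observes the set $A$ of traders who accept, and selects a set $S(A)\subseteq A$ from the family to trade.
Its gains-from-trade are $\sigma_{S(A)}(v)$.
It is \emph{budget balanced} if $\sigma_{S(A)}(y)\ge0$ for every $A$.
The benchmark in the next theorem is restricted to the grid $\cV$, whose mesh is about $1/T$.

\begin{theorem}[General markets]\label{thm:general}
In every market with $n$ traders and adversarial valuations, there is an algorithm that runs a budget-balanced posted-price mechanism in each round and has regret $\tO(T^{3/4})$ against the best such mechanism with prices in $\cV$.
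\end{theorem}

\begin{proof}
Rounding valuations down to $\cV$ preserves the feedback of these mechanisms, and changes their gains-from-trade by at most $n\eta$ per round.
Let $\cY=\cE$ be the budget-balanced mechanisms with prices in $\cV$.
Let their gains-from-trade be both the rewards and the targets, so that $\log|\cF|=O(L)$.

The mechanism that always selects $\emptyset$ is budget balanced at every price.
Hence all the estimators in \eqref{eq:weights} are available, also with $\sigma_S$ in place of $\sigma$.
For a given price, the valuations with accepting set $A$ form a box, which splits into at most $L^n$ dyadic boxes.
Each target is thus a sum of at most $(2L)^n$ functions $\sigma_S\I_B$ with $B$ dyadic.

Now repeat the construction in the proof of Theorem~\ref{thm:warm}.
Let $\hat y$ be the best mechanism for $\mu$, and put $\sigma_S\I_B$ in the dictionary for all $S$ and all heavy $B$.
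This gives an $(O(\eps L^n),O(L^n),O(L^n/\eps))$-certificate.
Lemma~\ref{lem:learn} with $R_0=n$ and $\rho=\eps=T^{-1/4}$ completes the proof.
\end{proof}

\begin{thebibliography}{CCCFL24}\small

\bibitem[AFF22]{AFF22} Y.~Azar, A.~Fiat, and F.~Fusco. An $\alpha$-regret analysis of adversarial bilateral trade. In \emph{NeurIPS}, 2022.

\bibitem[BCCF24]{BCCF24} M.~Bernasconi, M.~Castiglioni, A.~Celli, and F.~Fusco. No-regret learning in bilateral trade via global budget balance. In \emph{STOC}, 247--258, 2024.

\bibitem[BCLM26]{BCLM26} F.~Bacchiocchi, M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Support-dependent regret rates for profit maximization in multilateral trade. arXiv:2610.08611, 2026.

\bibitem[BDFL26]{BDFL26} J.~Br\"ustle, S.~Di~Gregorio, F.~Fusco, and S.~Leonardi. Regret bounds for profit maximization in bilateral trade: Learning the best posted-price mechanism. arXiv:2611.08173, 2026.

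\bibitem[BFN24]{BFN24} M.~Babaioff, A.~Frey, and N.~Nisan. Learning to maximize gains from trade in small markets. In \emph{EC}, 2024.

\bibitem[CCCFL23]{CCCFL23} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. Repeated bilateral trade against a smoothed adversary. In \emph{COLT}, 1095--1130, 2023.

\bibitem[CCCFL24]{CCCFL24} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 49(1):171--203, 2024.

\bibitem[CJLZ26]{CJLZ26} H.~Chen, Y.~Jin, P.~Lu, and C.~Zhang. Tight regret bounds for fixed-price bilateral trade. In \emph{ICALP}, 2026. arXiv:2504.04349.

\bibitem[CLM26a]{CLM26a} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026.

\bibitem[CLM26b]{CLM26b} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026.

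\bibitem[FMPW26]{FMPW26} Y.~Feng, M.~Ma, B.~Peng, and Z.~Wan. Dynamic pricing in two-sided markets: Learning barriers and price differentiation. arXiv:2602.11691, 2026.

\bibitem[FRSS22]{FRSS22} D.~J.~Foster, A.~Rakhlin, A.~Sekhari, and K.~Sridharan. On the complexity of adversarial decision making. In \emph{NeurIPS}, 2022.

\bibitem[LCM25]{LCM25} A.~Lunghi, M.~Castiglioni, and A.~Marchesi. Online two-sided markets: Many buyers enhance learning. arXiv:2503.01529, 2025.

\bibitem[LCM26]{LCM26} A.~Lunghi, M.~Castiglioni, and A.~Marchesi. Better regret rates in bilateral trade via sublinear budget violation. In \emph{SODA}, 6494--6536, 2026.

\bibitem[LG21]{LG21} T.~Lattimore and A.~Gy\"orgy. Mirror descent and the information ratio. In \emph{COLT}, 2021.

\bibitem[LS20]{LS20} T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. In \emph{COLT}, 2020.

\bibitem[MS83]{MS83} R.~B.~Myerson and M.~A.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

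\bibitem[MST26]{MST26} M.~Ma, H.~Song, and Y.~Tong. Optimal online learning in bilateral trade through interest. arXiv:2611.01999, 2026.

\bibitem[RV14]{RV14} D.~Russo and B.~Van~Roy. Learning to optimize via information-directed sampling. In \emph{NeurIPS}, 2014.

\bibitem[Whi34]{Whi34} H.~Whitney. Analytic extensions of differentiable functions defined in closed sets. \emph{Transactions of the American Mathematical Society}, 36(1):63--89, 1934.

\bibitem[XZ23]{XZ23} Y.~Xu and A.~Zeevi. Bayesian design principles for frequentist sequential learning. arXiv:2310.00806, 2023.

\end{thebibliography}
\end{document}
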